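\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\RR{\mathbb R}
\def\HH{\mathbb H}
\def\ts{{\mathcal T}(S)}
\def\ML{{\mathcal{ML}}(S)}
\def\L{{\mathcal L}}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\ep{\epsilon}
\def\Teich{Teichm\"uller }
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\arccot}{arccot}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}

\begin{document}

\title{A short proof that lines of minima are quasi-geodesic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a filling pair of measured laminations $\nu^\pm$ on a surface of finite type, let $\L_t$ be the point of \Teich space at which $e^tl(\nu^+)+e^{-t}l(\nu^-)$ is smallest. Choi, Rafi and Series showed that $t\mapsto\L_t$ is a uniform quasi-geodesic for the \Teich metric. We deduce their theorem directly from the first and second variation of length. The argument also shows that the path is uniformly Lipschitz, and that the distance from $\L_a$ to $\L_b$ is at least $|b-a|-\log 4$.
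\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be an orientable hyperbolizable surface of finite type, possibly with punctures, whose \Teich space $\ts$ is not a point. If two measured laminations $\nu^+,\nu^-$ fill up $S$, then for each $t\in\RR$ the function
$$F_t=e^t\,l(\nu^+)+e^{-t}\,l(\nu^-)$$
attains its minimum at a single point $\L_t\in\ts$. The path $t\mapsto \L_t$ is Kerckhoff's \emph{line of minima}~\cite{kerckhoff}. Choi, Rafi and Series~\cite{crs2} proved that it is a quasi-geodesic for the \Teich distance $d_{\ts}$, with constants depending only on $S$. We give a short proof of their theorem, in a sharper form.

\begin{introthm}\label{thm:main}
There is a constant $c$, depending only on the topology of $S$, such that for every filling pair $\nu^\pm$ and all $a<b$,
$$(b-a)-\log 4\ \le\ d_{\ts}(\L_a,\L_b)\ \le\ c\,(b-a).$$
\end{introthm}

The proof in~\cite{crs2}, which is the only earlier one we know of, compares $\L_t$ with the \Teich geodesic defined by $\nu^\pm$. It starts from the long paper~\cite{crs1}, where the short curves on the two paths are identified and their lengths and twists are estimated. Since the paths can drift arbitrarily far apart, one must then follow each short curve through time, perform surgery on flat annuli, and apply Minsky's product regions theorem~\cite{minskyproduct} inductively. We use none of these results, and no comparison path. (That method does give the explicit slope $3$ in the upper bound, up to an additive constant. We do not compute our $c$.)

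\bigskip

By continuity it is enough to treat a filling pair of simple closed curves $\nu^+=\a$, $\nu^-=\b$. There are then two ingredients, one for each inequality. Both are obtained from the function $w_\g$ which solves $(2-\Delta)w_\g=ds_\g$, where $ds_\g$ is arc length on a closed geodesic $\g$. The first ingredient is a bound on extremal length.

\begin{introthm}\label{thm:ext}
Along the line of minima of $\a$ and $\b$,
$$\Ext_{\L_t}(\a)\le 4e^{-2t}\,i(\a,\b),\qquad \Ext_{\L_t}(\b)\le 4e^{2t}\,i(\a,\b).$$
\end{introthm}

Indeed, $\int_\a w_\a\,ds$ controls $\Ext(\a)$ on any surface, and the equation $dF_t=0$ bounds this integral by a sum over the points of $\a\cap\b$. The second ingredient is a bound on speed.

\begin{introthm}\label{thm:speed}
The line of minima of $\a$ and $\b$ is a smooth path, and the \Teich norm of its velocity is bounded in terms of the topology of $S$.
\end{introthm}

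To find the velocity one has to invert the Hessian of $F_t$. This Hessian behaves like multiplication by $w=e^tw_\a+e^{-t}w_\b$, a function whose size can vary enormously over the surface. We compose it with multiplication by $1/w$. The result is an operator of bounded norm whose eigenvalues are at least $2$, so the Cayley--Hamilton theorem bounds its inverse.

Several of the tools are due to others. The second variation formula is Wolf's~\cite{wolf}. Wolpert~\cite{wolpert} showed that the Hessian of length is comparable to an $L^2$ norm with a weight equivalent to $w$. The eigenfunction $k$ of Section~\ref{sec:ext}, and the separation of the constant Fourier mode in a collar, also appear in his paper. Lemma~\ref{lem:sine} is a form of Riera's formula~\cite{riera}, and of the formula for the variation of length under grafting in~\cite[Theorem 3.7]{as}. Riera's formula was used to bound gradients of length from below in~\cite{bst}, and functions like $w$ occur in the co-Minkowski geometry of~\cite{bf}.

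\bigskip

Section~\ref{sec:background} collects the standard material. Theorem~\ref{thm:ext} is proved in Section~\ref{sec:ext} and Theorem~\ref{thm:speed} in Section~\ref{sec:speed}. They are combined in Section~\ref{sec:main}.

\section{Background}\label{sec:background}

\subsection*{Notation}
The letter $C$ stands for a positive constant which depends at most on the topology of $S$ and may change from line to line. A point $X\in\ts$ carries a complete hyperbolic metric $g$ of finite area, with area element $dA$ and Laplacian $\Delta\le 0$. Simple closed curves are essential and non-peripheral, and are identified with their geodesic representatives.

\subsection*{Lines of minima}
Weighted simple closed curves are dense in the space $\ML$ of measured laminations. Intersection number is continuous on $\ML\times\ML$, and length is continuous on $\ML\times\ts$. The pair $\nu^\pm$ \emph{fills up} $S$ if $i(\nu^+,\xi)+i(\nu^-,\xi)>0$ for every non-zero $\xi\in\ML$. In this case $F_t$ has exactly one critical point, namely its minimum $\L_t$; see~\cite{kerckhoff}.

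\subsection*{Extremal length}
By definition, $\Ext_X(\g)$ is the supremum of $L_\sigma^2/\int_X\sigma^2dA$ over measurable functions $\sigma\ge0$, where $L_\sigma$ is the infimum of $\int\sigma\,ds$ over closed curves homotopic to $\g$. We need its quasiconformal distortion and Minsky's inequality~\cite[Lemma 5.1]{minskyends}:
\begin{equation}\label{eqn:ext}
\Ext_Y(\g)\le e^{2d_{\ts}(X,Y)}\Ext_X(\g),\qquad i(\a,\b)^2\le\Ext_X(\a)\Ext_X(\b).
\end{equation}

\subsection*{Quadratic differentials}
Let $Q=Q(X)$ be the space of integrable holomorphic quadratic differentials on $X$, regarded as a real vector space. Its dimension $N$ depends only on $S$. We write $\phi\cdot\psi=\re(\phi\bar\psi)/g^2$ for the pointwise inner product and $|\phi|$ for the pointwise norm, and set
$$\|\phi\|=\sup_X|\phi|<\infty,\qquad \langle\phi,\psi\rangle=\int_X\phi\cdot\psi\,dA.$$
We identify $Q$ with the tangent space to $\ts$ at $X$ by sending $\phi$ to the Beltrami differential $\bar\phi/g$. The \Teich norm of $\phi$ is then at most $\|\phi\|$. Along a geodesic $\g$ with unit tangent $\dot\g$ we put $\hat\phi=\phi(\dot\g,\dot\g)$. This is a complex function with $|\hat\phi|=|\phi|$.

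\subsection*{The Green's function}
Let $G=(2-\Delta)^{-1}$. On $\HH^2$ its kernel, as a function of distance $d$, is
\begin{equation}\label{eqn:green}
\frac1{2\pi}\sum_{n\ge1}\frac{\cosh^{-2n}d}{2n+1}\ \ge\ \frac{1}{24\pi}\cosh^{-4}(d/2).
\end{equation}
Summing over the deck group gives the positive symmetric kernel $G(x,y)$ on $X$. For a measure $m$ we write $Gm=\int G(\cdot,y)\,dm(y)$, and for a function $f$ we write $Gf=G(f\,dA)$. We have $G1=1/2$, and $Gm$ tends to $0$ in the cusps if $m$ has compact support. The classical reproducing formula for quadratic differentials gives the following.

\begin{lemma}\label{lem:reproduce}
Let $\eta\in Q$ and let $m$ be a positive measure on $X$. If $|\langle\eta,\psi\rangle|\le\int|\psi|\,dm$ for all $\psi\in Q$, then $|\eta|\le 18\,Gm$ everywhere.
\end{lemma}

\begin{proof}
Uniformize $X$ by the unit disk, with $0$ lying over a given point $x$. Let $\psi\in Q$ be the Poincar\'e series of $\frac3\pi e^{i\theta}dz^2$. Unfolding and using the mean value property, we get $\langle\eta,\psi\rangle=|\eta|(x)$ for a suitable $\theta$. The pointwise norm of $dz^2$ is $\frac14\cosh^{-4}(d/2)$, where $d$ is the distance to $0$. So $|\psi|\le18\,G(x,\cdot)$ by~\eqref{eqn:green}.
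\end{proof}

\subsection*{Variation of length}
For a geodesic $\tilde\g\subset\HH^2$, let $\omega_{\tilde\g}$ be the differential which equals $dz^2/z^2$ when $\tilde\g$ is the imaginary axis in the upper half-plane. For a simple closed geodesic $\g$, let $\Theta_\g\in Q$ be the sum of $\omega_{\tilde\g}$ over the lifts of $\g$. Gardiner's formula~\cite{gardiner} states that
\begin{equation}\label{eqn:first}
dl_\g(\phi)=\int_\g\re\hat\phi\,ds=\frac2\pi\langle\Theta_\g,\phi\rangle.
\end{equation}

Let $R=(1-d^2/ds^2)^{-1}$, acting on functions on $\g$. This is convolution with $\frac12e^{-|s|}$. It is symmetric and positive definite, and does not increase the supremum norm.

\begin{theorem}[Wolf~\cite{wolf}, Theorem 1.1]\label{thm:wolf}
Along the path in $\ts$ given by the Beltrami differentials $\ep\bar\phi/g$, the second derivative of $l_\g$ at $\ep=0$ is
$$2\int_\g G(|\phi|^2)\,ds+\int_\g(\im\hat\phi)\,R(\im\hat\phi)\,ds.$$
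\end{theorem}

Wolf states this for closed surfaces, so we include a version of his computation which allows cusps.

\begin{proof}
The conformal structure at time $\ep$ is that of the metric $h_\ep=(1+\ep^2|\phi|^2)g+2\ep\re\phi$. Since $\re\phi$ is a traceless Codazzi tensor, $h_\ep$ has curvature $-(1-\ep^2|\phi|^2)^{-1}$. So $e^{2u}h_\ep$ is hyperbolic when $\Delta_{h_\ep}u=e^{2u}-(1-\ep^2|\phi|^2)^{-1}$. The implicit function theorem, in H\"older spaces of bounded invariant functions on $\HH^2$, gives solutions $u=\ep^2G(|\phi|^2)+O(\ep^3)$. Hence the hyperbolic metric is
$$g+2\ep\re\phi+\ep^2\big(|\phi|^2+2G(|\phi|^2)\big)g+O(\ep^3).$$
Write $\hat\phi=p+iq$ along $\g$, and push $\g$ a normal distance $\ep V(s)$. By the Cauchy--Riemann equations the normal derivative of $p$ is $-q'$. Up to $O(\ep^3)$, the new curve therefore has squared speed
$$1+2\ep p+\ep^2\big(V^2+V'^2-2Vq'-4V'q+p^2+q^2+2G(|\phi|^2)\big)$$
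in the new metric. Taking the square root and integrating by parts, its length is
$$l_\g+\ep\int_\g p\,ds+\frac{\ep^2}2\int_\g\big(V^2+(V'-q)^2+2G(|\phi|^2)\big)\,ds+O(\ep^3).$$
The new geodesic depends smoothly on $\ep$, so its length is found to second order by minimizing over $V$. By Fourier series, the minimum of $\int V^2+(V'-q)^2$ is $\int q\,Rq$.
\end{proof}

\section{The extremal length estimate}\label{sec:ext}

For a simple closed geodesic $\g$ on $X$, set $w_\g=G(ds_\g)$. We first compute this function. For $r\ge0$ let
$$k(r)=\frac1\pi\big(1-\sinh r\,\arccot(\sinh r)\big).$$
Then $k(0)=1/\pi$, $k'(0)=-1/2$, and
\begin{equation}\label{eqn:k}
k'\tanh r=k-\frac1{\pi\cosh^2r},\qquad k''=k+\frac1{\pi\cosh^2r}.
\end{equation}
Moreover $k$ is positive and comparable to $e^{-2r}$, and $|k'|\le Ck$.

Let $r$ be the distance to a geodesic $\tilde\g\subset\HH^2$, and regard $k(r)$ as a function on $\HH^2$. The left sides of~\eqref{eqn:k} are the eigenvalues of its Hessian, in the directions parallel and normal to $\tilde\g$. In the same directions $\re\omega_{\tilde\g}$ has eigenvalues $\cosh^{-2}r$ and $-\cosh^{-2}r$. Thus
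\begin{equation}\label{eqn:hessk}
\nabla^2k=k\,g-\frac1\pi\re\omega_{\tilde\g}\qquad\text{off }\tilde\g,
\end{equation}
while the normal derivative of $k$ jumps by $-1$ across $\tilde\g$. Taking the trace, $k$ is the bounded solution of $(2-\Delta)k=ds_{\tilde\g}$. It follows that
\begin{equation}\label{eqn:series}
w_\g=\sum_{\tilde\g}k\big(d(\cdot,\tilde\g)\big),
\end{equation}
where the sum is over the lifts of $\g$ and converges locally uniformly. In particular $|\nabla w_\g|\le Cw_\g$, and so
\begin{equation}\label{eqn:harnack}
w_\g(x)\le C\,w_\g(y)\qquad\text{whenever }d(x,y)\le2.
\end{equation}

\begin{lemma}\label{lem:sine}
Let $\g,\delta$ be simple closed geodesics, possibly equal. Let $\theta_x\in(0,\pi)$ be the angle at each point $x$ where they cross transversely. Then
$$\int_\delta w_\g\,ds=\frac1\pi\int_\delta\re\hat\Theta_\g\,ds+\sum_x\sin\theta_x.$$
\end{lemma}

\begin{proof}
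Restrict one term $k$ of~\eqref{eqn:series} to a lift $\tilde\delta$ of $\delta$. By~\eqref{eqn:hessk},
$$\frac{d^2k}{ds^2}=k-\frac1\pi\re\hat\omega_{\tilde\g},$$
except that $dk/ds$ jumps by $-\sin\theta$ if $\tilde\delta$ crosses $\tilde\g$ at angle $\theta$. The equation also holds if $\tilde\delta=\tilde\g$, when both sides vanish. Sum over $\tilde\g$ and integrate once around $\delta$. The total change in $dw_\g/ds$ is zero, which is the stated identity.
\end{proof}

\begin{lemma}\label{lem:ext}
For any $X$ and any simple closed geodesic $\g$,
$$\Ext_X(\g)\le4\int_\g w_\g\,ds.$$
\end{lemma}

\begin{proof}
The annular cover of $X$ corresponding to $\g$ is foliated by the curves $\g_r$ at signed distance $r$ from its core. Each projects to a curve homotopic to $\g$, so $L_\sigma\le\int_{\g_r}\sigma\,ds$ for any $\sigma\ge0$. We average this inequality with weight $k(|r|)$. The substitution $\sinh r=\cot\theta$ shows that the total weight is
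$$\kappa=\int_\RR k(|r|)\,dr=\frac2\pi\Big[\frac\theta{\sin\theta}\Big]_0^{\pi/2}=1-\frac2\pi.$$
By~\eqref{eqn:series},
$$\kappa L_\sigma\le\int_\RR k(|r|)\int_{\g_r}\sigma\,ds\,dr=\int_X\sigma w_\g\,dA.$$
The Cauchy--Schwarz inequality now gives $\kappa^2\Ext_X(\g)\le\int_Xw_\g^2\,dA$. On the other hand, Green's formula gives
$$\int_X\big(2w_\g^2+|\nabla w_\g|^2\big)\,dA=\int_\g w_\g\,ds;$$
the cusps contribute nothing because $w_\g$ and $\nabla w_\g$ are bounded. Since $2\kappa^2>1/4$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
At $\L_t$ we have $dF_t=0$, so $e^t\Theta_\a+e^{-t}\Theta_\b=0$ by~\eqref{eqn:first}. Apply Lemma~\ref{lem:sine} with $\delta=\a$ and $\g=\a,\b$, and add the results with weights $e^t,e^{-t}$. The terms in $\Theta$ cancel, leaving
$$\int_\a\big(e^tw_\a+e^{-t}w_\b\big)\,ds=e^{-t}\sum_{x\in\a\cap\b}\sin\theta_x\le e^{-t}\,i(\a,\b).$$
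As $w_\b>0$, Lemma~\ref{lem:ext} gives the bound for $\a$. The bound for $\b$ follows by symmetry.
\end{proof}

\section{The speed estimate}\label{sec:speed}

Fix $t$ and work on $X=\L_t$. Set
$$m^+=e^t\,ds_\a,\qquad m^-=e^{-t}\,ds_\b,\qquad m=m^++m^-,\qquad w=Gm.$$
Then $w=e^tw_\a+e^{-t}w_\b$ is positive and satisfies~\eqref{eqn:harnack}. The next lemma is the only place where the thin part of $X$ enters.

\begin{lemma}\label{lem:weight}
For every $\phi\in Q$ we have $G(|\phi|w)\le C\|\phi\|\,w$.
\end{lemma}

\begin{proof}
Assume $\|\phi\|=1$. It suffices to prove two statements:
\begin{itemize}
\item[(i)] if $B\subset X$ is compact and has diameter at most $2$, then $G(1_Bw)\le Cw$;
\item[(ii)] $X$ is covered by such sets $B_j$ with $\sum_j\max_{B_j}|\phi|\le C$.
\end{itemize}

For (i), let $f=G(1_Bw)$. Since $G1=1/2$, we have $f\le\frac12\max_Bw$. By~\eqref{eqn:harnack}, $f\le Cw$ on $B$. Off $B$ we have $(2-\Delta)(f-Cw)=-Cm\le0$, so $f-Cw$ is strictly subharmonic wherever it is positive. It therefore has no positive maximum. Since $f$ tends to $0$ in the cusps, $f\le Cw$ everywhere.

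For (ii) we use the collar lemma~\cite[Chapter 4]{buser}. Around a closed geodesic of length $\ell<1$, or in a cusp (where we set $\ell=0$), the metric is $\rho(v)|d\zeta|$ with $\zeta=u+iv$, $u\in\RR/\mathbb Z$, and
$$\rho=\ell/\cos(\ell v)\qquad\text{or}\qquad\rho=1/v$$
respectively. The regions $\{\rho\le1\}$ are embedded and disjoint, and there are at most $C$ of them. Outside them the injectivity radius has a universal lower bound, so their complement is covered by at most $C$ closed unit balls.

Consider one such region, and let $h$ be the Euclidean distance from $\zeta$ to its boundary. Since $1/\rho$ is a $1$-Lipschitz function of $v$, we have $1/\rho\le1+h$. Write $\phi=f(\zeta)\,d\zeta^2$ with $f=\sum f_ne^{2\pi in\zeta}$, so that $|f|\le\rho^2\le1$. Computing $f_0$ on the core, or far out in the cusp, gives $|f_0|\le\ell^2$. Computing $f_n$ on the circles at heights $v\pm h$ gives $|f_ne^{2\pi in\zeta}|\le e^{-2\pi|n|h}$. Summing when $h\ge1$, and using $|f|\le1$ when $h\le1$, we obtain
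$$|f|\le\ell^2+Ce^{-2\pi h}\le\ell^2+C\rho^3,\qquad\text{so that}\qquad|\phi|\le\ell^2/\rho^2+C\rho.$$
In terms of hyperbolic distance, $\rho$ decays exponentially away from the boundary of the region, and $\ell^2/\rho^2$ decays exponentially away from the core (it vanishes in a cusp). Both are at most $1$. So if we cut the region into annuli of hyperbolic width $1$, with possibly narrower ones at the boundary, the maxima of $|\phi|$ on these annuli have sum at most $C$. Each annulus has diameter at most $2$, which proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:speed}]
Since $X$ is a critical point of $F_t$, the Hessian of $F_t$ at $X$ can be computed along any paths. Represent it by a symmetric operator $T\colon Q\to Q$. By Theorem~\ref{thm:wolf} and the symmetry of $G$,
\begin{equation}\label{eqn:T}
\langle T\phi,\psi\rangle=2\int_X(\phi\cdot\psi)\,w\,dA+\int(\im\hat\psi)\,R(\im\hat\phi)\,dm,
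\end{equation}
where the last integral is taken along $\a$ and $\b$ separately. As $R$ is positive definite,
\begin{equation}\label{eqn:Tlower}
\langle T\phi,\phi\rangle\ge2\int_X|\phi|^2w\,dA.
\end{equation}
Thus $T$ is invertible, and the implicit function theorem shows that the line of minima is smooth. Let $\xi\in Q$ be its velocity at $X$. Differentiating $dF_t=0$ with respect to $t$ and using~\eqref{eqn:first}, we find
$$\langle T\xi,\psi\rangle=-\int\re\hat\psi\,(dm^+-dm^-).$$
Hence, by Lemma~\ref{lem:reproduce},
\begin{equation}\label{eqn:velocity}
|T\xi|\le18\,w.
\end{equation}
For any $\phi\in Q$, Equation~\eqref{eqn:T} allows us to apply the same lemma to $T\phi$ with the measure $2|\phi|w\,dA+\|\phi\|\,m$. Together with Lemma~\ref{lem:weight}, this gives
\begin{equation}\label{eqn:Tupper}
|T\phi|\le C\|\phi\|\,w.
\end{equation}

Now define a second symmetric positive definite operator $M\colon Q\to Q$ by
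$$\langle M\eta,\psi\rangle=\int_X(\eta\cdot\psi)\,w^{-1}dA.$$
The integral converges, since $|\eta|/w$ is bounded by~\eqref{eqn:Tupper} and the surjectivity of $T$. Lemma~\ref{lem:reproduce} and $G1=1/2$ give $\|M\eta\|\le9\sup_X|\eta|/w$. Put $A=MT$. Then~\eqref{eqn:velocity} and~\eqref{eqn:Tupper} yield
\begin{equation}\label{eqn:A}
\|A\xi\|\le C,\qquad\|A\|\le C,
\end{equation}
where $\|A\|$ is the operator norm on $(Q,\|\cdot\|)$. It remains to bound $\|A^{-1}\|$.

The eigenvalues $\lambda_1,\dots,\lambda_N$ of $A$ are real, since $A$ is conjugate to $M^{1/2}TM^{1/2}$. Suppose $A\phi=\lambda\phi$ with $\phi\ne0$, and let $\eta=T\phi$. By the Cauchy--Schwarz inequality and~\eqref{eqn:Tlower},
$$\langle\phi,\eta\rangle^2\le\int_X|\phi|^2w\,dA\int_X|\eta|^2w^{-1}dA\le\frac12\langle\phi,\eta\rangle\langle M\eta,\eta\rangle=\frac\lambda2\langle\phi,\eta\rangle^2.$$
Since $\langle\phi,\eta\rangle>0$, we get $\lambda\ge2$. Finally, the Cayley--Hamilton theorem gives $\prod_j(I-A/\lambda_j)=0$. Expanding the product and multiplying by $A^{-1}$, we obtain
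$$\|A^{-1}\|\le\sum_{j=1}^N\binom Nj\|A\|^{j-1}\le C.$$
With~\eqref{eqn:A} this shows that $\|\xi\|\le C$. The \Teich norm of $\xi$ is at most $\|\xi\|$.
\end{proof}

\section{The Main Theorem}\label{sec:main}

We now prove Theorem~\ref{thm:main}. Suppose first that $\nu^+=\a$ and $\nu^-=\b$ are simple closed curves, and write $d=d_{\ts}(\L_a,\L_b)$.

\subsection*{Upper bound}
Integrating the bound of Theorem~\ref{thm:speed} over $[a,b]$ gives $d\le c(b-a)$.

\subsection*{Lower bound}
By~\eqref{eqn:ext} and Theorem~\ref{thm:ext},
\begin{align*}
i(\a,\b)^2&\le\Ext_{\L_b}(\a)\Ext_{\L_b}(\b)\\
&\le e^{2d}\Ext_{\L_b}(\a)\Ext_{\L_a}(\b)\le16\,e^{2d-2(b-a)}\,i(\a,\b)^2.
\end{align*}
As $i(\a,\b)>0$, it follows that $d\ge(b-a)-\log4$.

\subsection*{General laminations}
Giving $\a$ and $\b$ positive weights only rescales $F_t$ and translates the parameter $t$. So the theorem holds for weighted simple closed curves.

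Given any filling pair $\nu^\pm$, choose weighted simple closed curves $\nu_n^\pm\to\nu^\pm$. By compactness of the space of projective measured laminations, $\nu_n^\pm$ fill up $S$ for large $n$. Let $F^n_t$ and $\L^n_t$ be the corresponding functions and minima. Fix $t$ and a small closed ball about $\L_t$ in $\ts$. The function $F_t$ is strictly larger on the boundary of this ball than at $\L_t$. Since $F_t^n\to F_t$ uniformly on the ball, the same is true of $F^n_t$ for large $n$. Then $F^n_t$ has a critical point inside the ball, which must be $\L^n_t$. Hence $\L^n_t\to\L_t$ for every $t$. The constants in the two bounds do not depend on $n$, so both bounds pass to the limit. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{as} S.~Alvarez and G.~Smith, \emph{Earthquakes and graftings of hyperbolic surface laminations}, arXiv:1907.12126.

\bibitem{bf} T.~Barbot and F.~Fillastre, \emph{Quasi-Fuchsian co-Minkowski manifolds}, arXiv:1801.10429.

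\bibitem{bst} F.~Bonsante, A.~Seppi and A.~Tamburelli, \emph{On the volume of anti-de Sitter maximal globally hyperbolic three-manifolds}, Geom. Funct. Anal. 27 (2017); arXiv:1703.01068.

\bibitem{buser} P.~Buser, \emph{Geometry and spectra of compact Riemann surfaces}, Birkh\"auser, 1992.

\bibitem{crs1} Y.-E.~Choi, K.~Rafi and C.~Series, \emph{Lines of minima and Teichm\"uller geodesics}, Geom. Funct. Anal. 18 (2008); arXiv:math/0605135.

\bibitem{crs2} Y.-E.~Choi, K.~Rafi and C.~Series, \emph{Lines of minima are uniformly quasi-geodesic}, Pacific J. Math. 237 (2008); arXiv:0706.2044.

\bibitem{gardiner} F.~Gardiner, \emph{Schiffer's interior variation and quasiconformal mapping}, Duke Math. J. 42 (1975), 371--380.

\bibitem{kerckhoff} S.~Kerckhoff, \emph{Lines of minima in Teichm\"uller space}, Duke Math. J. 65 (1992), 187--213.

\bibitem{minskyends} Y.~Minsky, \emph{Teichm\"uller geodesics and ends of hyperbolic $3$-manifolds}, Topology 32 (1993), 625--647.

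\bibitem{minskyproduct} Y.~Minsky, \emph{Extremal length estimates and product regions in Teichm\"uller space}, Duke Math. J. 83 (1996), 249--286.

\bibitem{riera} G.~Riera, \emph{A formula for the Weil--Petersson product of quadratic differentials}, J. Anal. Math. 95 (2005), 105--120.

\bibitem{wolf} M.~Wolf, \emph{The Weil--Petersson Hessian of length on Teichm\"uller space}, J. Differential Geom. 91 (2012); arXiv:0902.0203.

\bibitem{wolpert} S.~Wolpert, \emph{Behavior of geodesic-length functions on Teichm\"uller space}, J. Differential Geom. 79 (2008); arXiv:math/0701556.

\end{thebibliography}

\end{document}
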